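\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\seps}{\sqrt\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\by}{\mathbf y}
\newcommand{\1}{\mathbf 1}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calP}{\mathcal P}
\newcommand{\calV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Pulse stabilization and fractional paraxial wave equations in arbitrary ergodic layered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
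We study a high-frequency beam crossing a three-dimensional randomly layered slab in the weak-coupling regime. For every stationary ergodic medium with finite variance, the transmitted wave-front converges almost surely and locally uniformly to the solution of the O'Doherty--Anstey paraxial equation. No mixing, Gaussianity, smoothness or decay of correlations is required. If the fluctuations cannot be predicted from their remote past, the convergence is also uniform over all times, in probability. This last property fails for general ergodic media, which can produce late echoes. We also derive, in a single limit, the fractional paraxial equation with attenuation $|\omega|^\lambda$ for every $\lambda\in(0,2]$. The analysis rests on a deterministic estimate for the transmission coefficient at imaginary frequencies.
\end{abstract}

\section{Introduction}

A pulse crossing a finely layered medium is delayed and broadened by multiple scattering. O'Doherty and Anstey (ODA) predicted that the broadening depends on the medium only through its autocorrelation function \cite{oda}. For small fluctuations with mixing properties this is a theorem, known as pulse stabilization: observed around its random arrival time, the pulse converges to a deterministic profile (see \cite{bpw,cf} and \cite[Chapter 8]{fgps}). At normal incidence, Berlyand and Burridge \cite{bb} gave an error estimate that depends on the frequency and on the observation window.

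Media without mixing properties are of interest because they can account for the power-law attenuation
\begin{equation}\label{power}
|\omega|^\lambda,\qquad 0<\lambda\le2,
\end{equation}
observed in geophysics and medical acoustics. Garnier and S\o lna obtained the ODA formula and fractional wave equations, with exponents on both sides of $1$, for classes of one-dimensional media \cite{gs1,gs2}. Marty and S\o lna \cite{ms} treat a different scaling, in which the medium produces a random time shift. The closest work to the present one is that of Gomez \cite{gomez}. It proves stabilization in probability for a three-dimensional paraxial beam, when the medium is driven by a particular Gaussian superposition of Ornstein--Uhlenbeck processes. A second limit, taken in the effective equation, then yields \eqref{power} for $\lambda\in(1,2]$. That paper leaves open the treatment of general fluctuations, the exponents $\lambda<1$, and the derivation of the fractional equation in one limit.

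The aim of this paper is to settle these three questions for layered media. We show that ergodicity and a finite variance suffice for stabilization, and that the convergence is almost sure. We then ask whether the front describes the transmitted signal at all times. It does under the regularity condition used by Peligrad and Wu \cite{pw} for Fourier sums, but not in general. Finally, we obtain the whole range \eqref{power} directly from the wave equation.

The convergence of the front is proved without diffusion approximation. At imaginary frequencies, the logarithm of the transmission coefficient is a travel time plus a quadratic form in the medium, up to a small error. The ergodic theorem applies to this form, and energy conservation carries the limit to real frequencies. Comparing a scattering quantity with a quadratic form at imaginary frequencies is an idea from spectral theory and integrable equations, see \cite{kvz} and the work of Bessonov and Denisov on strings \cite{bd1,bd2}. To exclude late echoes we combine the approximation of \cite{pw}, the perturbed test function method \cite{kushner}, and an identity of Christoffel--Darboux type.

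Section \ref{sec:model} describes the model and Section \ref{sec:main} states the results. Section \ref{sec:modal} reduces the problem to plane waves, whose transmission coefficient is analyzed in Section \ref{sec:transm}. Sections \ref{sec:erg}, \ref{sec:frac} and \ref{sec:echo} treat the random media. The medium with echoes is constructed in Appendix \ref{app}.

\section{The wave model}\label{sec:model}

\subsection{Wave equation and scaling regime}

The background speed is normalized to $1$. As in \cite{gomez}, the slab has thickness $L$, the wavelength is $\eps$, and the beam width is $\seps$. The field $p_\eps$ is the retarded solution of
\begin{equation}\label{wave}
\Delta p_\eps-\big(1+\nu_\eps(z/\eps)\big)\partial_t^2p_\eps=\Psi\Big(\frac t\eps,\frac{\mathbf r}{\seps}\Big)\delta'(z),\qquad(t,\mathbf r,z)\in\R\times\R^2\times\R,
\end{equation}
where $\Psi$ is any Schwartz function. The forcing is printed with $\delta(z)$ in \cite{gomez}, but the emitted wave used there is $\Psi/2$, which is the one produced by $\delta'(z)$. We write $x=z/\eps$ and $N=L/\eps$. All profiles $\nu_\eps$ are measurable, supported in $[0,N]$, and satisfy $|\nu_\eps|\le\theta$ for a fixed $\theta<1$.

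\subsection{The random fluctuations}

Let $\Theta$ be a measurable function with $\sup|\Theta|<1$ and $\Theta(u)=u+o(u)$ as $u\to0$. Our main model is
\begin{equation}\label{model1}
\nu_\eps(x)=\Theta\big(\seps V(x)\big)\1_{[0,N]}(x),
\end{equation}
where $V$ is a real stationary ergodic process with $\E V(0)^2<\infty$. It is realized by a measurable ergodic flow on a standard probability space. We set
\[
R(x):=\E[V(0)V(x)]=\int e^{i\xi x}\rho(d\xi).
\]
The spectral measure $\rho$ may have atoms or a singular part. Let $\calF_x$ be the completed $\sigma$-field generated by $V(x')$, $x'\le x$. Following \cite{pw}, we call $V$ \emph{regular} if
\[
\E[V(0)\mid\calF_{-K}]\to0\quad\text{in }L^2\text{ as }K\to\infty.
\]
Centered strongly mixing processes are regular. So are centered square-integrable causal functionals of a white noise, and in particular the process of \cite{gomez}.

\subsection{Travel times and wave-fronts}

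For a profile $\nu$, let $\tnu:=\frac12e^{-|\cdot|}*\nu$ be its average at the scale of the wavelength. We use two travel times,
\[
\tau^0_\nu:=N+\frac12\int\nu\,dx,\qquad \tau^B_\nu:=N+\int_\R\big(\sqrt{1+\tnu}-1\big)dx .
\]
The first is that of \cite{gs1,gomez}. The second is the travel time in the averaged medium, in the spirit of Backus \cite{backus}. The corresponding wave-fronts are
\[
p^0_\eps(s,\by):=p_\eps\big(\eps(\tau^0_{\nu_\eps}+s),\seps\by,L\big),\qquad
p^B_\eps(s,\by):=p_\eps\big(\eps(\tau^B_{\nu_\eps}+s),\seps\by,L\big).
\]

\section{The main results}\label{sec:main}

Set $\hat\Psi(\omega,\kappa):=\iint\Psi(s,\by)e^{i\omega(s-\kappa\cdot\by)}ds\,d\by$, and note that $\omega^2\hat\Psi\in L^1(d\omega\,d\kappa)$. We denote the Laplace variable by $q$. For a function $F$ holomorphic in $\re q>0$, the notation $F(-i\omega)$ stands for its boundary value, defined for almost every $\omega$. All our limits have the form
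\begin{equation}\label{profile}
\calP[F](s,\by):=\frac1{2(2\pi)^3}\int e^{-F(-i\omega)}e^{-i\omega L|\kappa|^2/2}\,\hat\Psi(\omega,\kappa)e^{-i\omega(s-\kappa\cdot\by)}\omega^2d\omega\,d\kappa,
\end{equation}
with $\re F(-i\omega)\ge0$. The ODA exponent is
\begin{equation}\label{Phi}
\Phi(q):=-\frac{q^2}4\int_0^\infty R(x)e^{-2qx}dx=-\frac12\int\frac{q^3}{4q^2+\xi^2}\,\rho(d\xi).
\end{equation}

\begin{theorem}\label{th:erg}
Let $\nu_\eps$ be given by \eqref{model1}, with $V$ stationary, ergodic and square integrable.
\begin{enumerate}
\item[(i)] Almost surely, $p^0_\eps\to\calP[L\Phi]$ uniformly on compact subsets of $\R\times\R^2$.
\item[(ii)] If $V$ is regular, then $\sup_{\R\times\R^2}|p^0_\eps-\calP[L\Phi]|\to0$ in probability.
\end{enumerate}
\end{theorem}

In the notation of \cite{gomez}, $\Phi(-i\omega)=\omega^2(\Gamma_c+i\Gamma_s)/8$. The theorem therefore contains the convergence in \cite[Theorem 3.1]{gomez}, for both the locally uniform and the uniform topology. It also removes the frequency cutoffs on the source and the oddness and smoothness of $\Theta$. If $V$ is stationary but not ergodic, (i) applies to each ergodic component, so that $R$ is replaced by its conditional version.

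Suppose that $\Psi$ vanishes for $s<0$, and let $\psi(s,\by,z)$ be the limit with $L$ replaced by $z$. We have $\re(\Phi(q)+qR(0)/8)\ge0$ for $\re q>0$. Shifting the contour at fixed $k=\omega\kappa$ shows that $\psi$ vanishes for $s<-R(0)z/8$ and solves
\[
\partial^2_{sz}\psi-\frac12\Delta_\by\psi-\frac18\int_{-\infty}^sR\Big(\frac{s-s'}2\Big)\partial_s^3\psi(s')\,ds'=0,\qquad\psi|_{z=0}=\frac12\Psi.
\]
This is the paraxial equation of \cite{gomez}, with the sign of $\Delta_\by$ dictated by \eqref{profile}.

Part (ii) is false without the regularity assumption, even if $R$ is compactly supported.

\begin{proposition}\label{prop:echo}
Let $\Psi\ne0$ and let $L$ be small enough. There is a centered stationary ergodic process $V$ with values in $\{-1,1\}$ and $R(x)=(1-|x|)_+$, such that $\sup_{\R\times\R^2}|p^0_\eps-\calP[L\Phi]|$ does not tend to $0$ in probability.
\end{proposition}

To reach \eqref{power}, the law of the medium must depend on $\eps$. Assume now that $\Theta$ is also $C^3$, with bounded derivatives up to order three, and let
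\begin{equation}\label{model2}
\nu_\eps=\Theta(G_\eps)\1_{[0,N]},\qquad\E[G_\eps(0)G_\eps(x)]=\eps\int e^{i\xi x}S_\eps(\xi)\,d\xi,
\end{equation}
where $G_\eps$ is a centered stationary Gaussian process. Define
\[
h_q(\xi):=\frac q8\Big(\frac1{(1+\xi^2)^2}-\frac{4q^2}{4q^2+\xi^2}\Big)
=\frac{\xi^2}{(1+\xi^2)^2}\cdot\frac q8\Big(\frac{(1-4q^2)^2}{4q^2+\xi^2}-4q^2\Big).
\]

\begin{theorem}\label{th:frac}
Let $\nu_\eps$ be given by \eqref{model2}. Assume that $S_\eps\le C(1+\xi^{-2})$, that $S_\eps\to S$ almost everywhere, and that $\sigma_\eps^2:=\E G_\eps(0)^2\to0$. Then
\[
p^B_\eps\to\calP[L\Phi_S],\qquad\Phi_S(q):=\int h_q(\xi)S(\xi)\,d\xi,
\]
in probability, uniformly on compact sets. If $S=S_0|\xi|^{\lambda-2}$ with $\lambda\in(0,2]$, then, with $a_\lambda:=\pi2^{\lambda-4}S_0$ and a real constant $d_\lambda$,
\begin{equation}\label{stable}
\Phi_S(q)=d_\lambda q+\begin{cases}a_\lambda q^\lambda/\cos(\pi\lambda/2)&\text{if }\lambda\ne1,\\-(2a_1/\pi)\,q\log q&\text{if }\lambda=1.\end{cases}
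\end{equation}
In all these cases the attenuation is $\re\Phi_S(-i\omega)=a_\lambda|\omega|^\lambda$.
\end{theorem}

The term $d_\lambda q$ is a deterministic time shift. Once it is removed, the limit for $\lambda\neq1$ solves
\[
\partial^2_{sz}\psi-\frac12\Delta_\by\psi+\frac{a_\lambda}{\cos(\pi\lambda/2)}D_s^{1+\lambda}\psi=0,
\]
where $D_s^{1+\lambda}$ is the Weyl derivative, with symbol $(-i\omega)^{1+\lambda}$. For $\lambda\le1$ the two terms of $h_q$ are not separately integrable against $S$. This is why $\tau^B$ replaces $\tau^0$.

As an example, let $V$ be a centered stationary Gaussian process with spectral density $S_V\le C|\xi|^{\lambda-2}$, and set $G_\eps(x)=(\eps\ell_\eps^{1-\lambda})^{1/2}V(x/\ell_\eps)$.
\begin{itemize}
\item For $\lambda\in(1,2]$, take $S_V\sim S_0|\xi|^{\lambda-2}$ at the origin and $\ell_\eps\to0$. This includes the process of \cite{gomez} with decay exponent $\gamma=\lambda-1\in(0,1)$.
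\item For $\lambda\in(0,1)$, take $S_V\sim S_0|\xi|^{\lambda-2}$ at infinity and $\ell_\eps\to\infty$.
\end{itemize}
The only constraint on $\ell_\eps$ is the weak-coupling condition $\eps\ell_\eps^{1-\lambda}\to0$. For $\lambda=1$ one can take $S_\eps=S_0|\xi|^{-1}\1_{\{\eps\le|\xi|\le1/\eps\}}$.

Theorems \ref{th:erg}(i) and \ref{th:frac} follow from a deterministic statement. With $\hat\nu(\xi)=\int\nu e^{-i\xi x}dx$, put
\[
Q_\nu(q):=\frac1{2\pi}\int h_q(\xi)|\hat\nu(\xi)|^2d\xi .
\]

\begin{theorem}\label{th:det}
Let $(\nu_\eps)$ be a family, or a sequence, of deterministic profiles. Assume that $\|\tnu_\eps\|_\infty\to0$ and that $Q_{\nu_\eps}(q)$ has a finite limit $F(q)$ for every rational $q>0$. Then $F$ extends holomorphically to $\re q>0$, and $p^B_\eps\to\calP[F]$ uniformly on compact sets.
\end{theorem}

\section{Modal decomposition}\label{sec:modal}

For a profile $\nu$, let $\varphi$ solve $\varphi''=q^2(1+\nu)\varphi$, with $\varphi=e^{qx}$ for $x\le0$. Set $\tau(x):=x+\frac12\int_0^x\nu$. The modes $\alpha=(\varphi+\varphi'/q)/2$ and $\beta=(\varphi-\varphi'/q)/2$ satisfy
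\begin{equation}\label{modes}
\alpha'=q\Big(\tau'\alpha+\frac\nu2\beta\Big),\qquad\beta'=-q\Big(\tau'\beta+\frac\nu2\alpha\Big),\qquad(\alpha,\beta)(0)=(1,0).
\end{equation}
The function $D_\nu(q):=\alpha(N)$ is entire and positive on $(0,\infty)$. From
\[
(|\alpha|^2-|\beta|^2)'=\re q\,\big(|\alpha-\beta|^2+(1+\nu)|\alpha+\beta|^2\big)
\]
we obtain
\begin{equation}\label{cons}
|D_\nu(q)|\ge1\quad\text{if }\re q\ge0,\qquad|\alpha|^2-|\beta|^2=1\quad\text{if }\re q=0.
\end{equation}
Let $b:=\sqrt{1-\eps|\kappa|^2}$ and $\theta_0:=(1-\theta)/2$. If $\eps|\kappa|^2\le\theta_0$, then $|\nu|/b^2\le2\theta/(1+\theta)<1$, so that $\nu/b^2$ is again an admissible profile.

\begin{lemma}\label{lem:rep}
Uniformly in $(t,\by)$ and in the profile $\nu=\nu_\eps$,
\[
p_\eps(\eps t,\seps\by,L)=\frac1{2(2\pi)^3}\int_{\eps|\kappa|^2\le\theta_0}\frac{\hat\Psi(\omega,\kappa)e^{-i\omega(t-\kappa\cdot\by)}}{D_{\nu/b^2}(-i\omega b)}\,\omega^2d\omega\,d\kappa+O(\seps).
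\]
\end{lemma}

\begin{proof}
Take the Fourier transform in $\by$, with wave vector $k\ne0$, and set $a=\seps|k|$. In the scaled variables, \eqref{wave} becomes
\[
u_{xx}-a^2u-(1+\nu)u_{tt}=g_k(t)\delta'(x),
\]
where $g_k$ is the transform of $\Psi$. Consider first a general source $g$ and $a=1$. Write $u=g\chi+w$ with $\chi=\frac12\operatorname{sign}(x)e^{-|x|}$. Then $(1+\nu)w_{tt}-w_{xx}+w=-(1+\nu)g''\chi$, and the energy estimate gives $\|w(t)\|_{H^1}\le C\|g''\|_1$. By scaling, for all $a>0$,
\begin{equation}\label{energy}
\sup|u|\le C\big(\|g\|_\infty+a^{-1}\|g''\|_1\big).
\end{equation}
Split $g_k$ with a smooth frequency cutoff at scale $a$, equal to $1$ for $|\omega|\le2a\theta_0^{-1/2}$. By \eqref{energy}, the low-frequency part contributes at most $Ca\|g_k\|_1$. The integral of this bound in $k$ is $O(\seps)$.

By \eqref{energy} again, $g\mapsto u(\cdot,N)$ is the convolution with a causal tempered distribution. Let $\mu=\sqrt{q^2+a^2}$ with $\re\mu>0$, and let $\phi''=(\mu^2+q^2\nu)\phi$ with $\phi=e^{\mu x}$ for $x\le0$. After a Laplace transform with unit source, the Wronskian $\phi'u-\phi u'$ jumps from $0$ to $\mu$ at $x=0$, and $u'=-\mu u$ for $x\ge N$. The transfer function is therefore $\mu/(\phi'+\mu\phi)(N)$. As $q\to-i\omega$, with $\kappa=k/\omega$ and $\eps|\kappa|^2\le\theta_0$, it converges locally uniformly to $1/(2D_{\nu/b^2}(-i\omega b))$. This gives the high-frequency part. By \eqref{cons}, replacing the smooth cutoff by the sharp one costs another $Ca\|g_k\|_1$.
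\end{proof}

\section{The transmission coefficient and proof of Theorem \ref{th:det}}\label{sec:transm}

\subsection{Imaginary frequencies}

Let $g:=\tnu'$. The second expression of $h_q$ gives, for $q>0$,
\begin{equation}\label{Qg}
Q_\nu(q)=-\frac{q^3}2\|g\|_2^2+\frac{(1-4q^2)^2}{32}\iint e^{-2q|x-x'|}g(x)g(x')\,dx\,dx'.
\end{equation}

\begin{lemma}\label{lem:ric}
For $q$ in a compact subset of $(0,\infty)$,
\[
\big|\log D_\nu(q)-q\tau^B_\nu-Q_\nu(q)\big|\le C\|\tnu\|_\infty^{1/2}\|\tnu'\|_2^2,
\]
where $C$ depends only on this subset and on $\theta$. In particular it does not depend on $N$.
\end{lemma}

\begin{proof}
The function $m=\varphi'/(q\varphi)$ solves $m'=q(1+\nu-m^2)$ and equals $1$ for $x\le0$. It therefore stays in $[\sqrt{1-\theta},\sqrt{1+\theta}]$. Since $\varphi\sim D_\nu(q)e^{q(x-N)}$ as $x\to\infty$, we have $\log D_\nu(q)=qN+q\int(m-1)$. Put
\[
w=\sqrt{1+\tnu},\qquad v=m-w,\qquad y=v+qg .
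\]
The functions $w-1$, $v$ and $y$ decay exponentially at infinity, and $\log D_\nu(q)-q\tau^B_\nu=q\int v$. Since $\nu=\tnu-g'$, the Riccati equation reads
\begin{equation}\label{ric}
y'+w'=-q(2w+v)v,\qquad\text{that is,}\qquad y'+q(m+w)y=\Big(q^2(m+w)-\frac1{2w}\Big)g .
\end{equation}
As $m+w\ge2\sqrt{1-\theta}$, Young's inequality gives $\|y\|_r+\|v\|_r\le C\|g\|_r$ for $r=2,\infty$.

Let $\delta=\|\tnu\|_\infty^{1/2}$. Since $|\tnu''|\le2$, interpolation gives $\|g\|_\infty\le C\delta$. Hence $|m-1|+|w-1|\le C\delta$. The decaying solution of $y_0'+2qy_0=(2q^2-\frac12)g$ then satisfies $\|y-y_0\|_2\le C\delta\|g\|_2$.

Divide the first equation in \eqref{ric} by $2w$ and integrate. Using $\int w'/w=0$ and $w'=g/(2w)$, we find
\[
q\int v=-\int\frac{yg}{4w^3}-\frac q2\int\frac{v^2}w=-\frac14\int y_0g-\frac q2\int(y_0-qg)^2+O(\delta\|g\|_2^2).
\]
By Plancherel's formula, the main term is the integral of $|\hat g|^2/(2\pi)$ against
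\[
-\frac q2\,\frac{2q^2-1/2}{4q^2+\xi^2}-\frac q2\,\frac{1/4+q^2\xi^2}{4q^2+\xi^2}=\frac q8\Big(\frac{(1-4q^2)^2}{4q^2+\xi^2}-4q^2\Big).
\]
This integral is $Q_\nu(q)$.
\end{proof}

\subsection{Real frequencies}

Let $D$ be entire, positive on $(0,\infty)$, and such that $|D|\ge1$ for $\re q\ge0$. Then $\log D$ has nonnegative real part in this half-plane. Its Herglotz representation is
\[
\log D(q)=cq+\int\frac q{q^2+\omega^2}\,\mu(d\omega),\qquad\mu(d\omega)=\frac1\pi\log|D(-i\omega)|\,d\omega,\quad c\ge0 .
\]
Hence, for any real $\tau$, the function $F(q)=\log D(q)-q\tau$ satisfies
\begin{equation}\label{herg}
F(q)=qF(1)+\int\Big(\frac q{q^2+\omega^2}-\frac q{1+\omega^2}\Big)d\mu,\qquad F(1)-\frac{F(2)}2=\int\frac{3\,d\mu}{(1+\omega^2)(4+\omega^2)}.
\end{equation}
Together with Lemma \ref{lem:ric} and \eqref{Qg}, this gives a bound that will be needed in Section \ref{sec:echo}:
\begin{equation}\label{logbound}
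\int\frac{\log|D_\nu(-i\omega)|}{(1+\omega^2)^2}\,d\omega\le C\|\tnu'\|_2^2\le C\|\nu\|_2^2 .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $F_n=\log D_n-q\tau_n$ be functions as above, converging at every $q>0$ to a finite limit $F(q)$. Then $F$ extends holomorphically to $\re q>0$, and $e^{-F_n(-i\omega)}\to e^{-F(-i\omega)}$ weakly-$*$ in $L^\infty(\R)$.
\end{lemma}

\begin{proof}
By \eqref{herg}, $F_n(1)$ and $\int(1+\omega^2)^{-2}d\mu_n$ are bounded. The first integrand in \eqref{herg} equals $q(1-q^2)/((q^2+\omega^2)(1+\omega^2))$. So $(F_n)$ is locally bounded in $\re q>0$, and converges there by Vitali's theorem.

For $|\omega|>2(1+|q|)$, the modulus of this integrand is at most $C(1+|q|)^3(1+\omega^2)^{-2}$. For the other $\omega$ we use $\re\frac q{q^2+\omega^2}\ge0$, which bounds its real part from below by $-C(1+|q|)^3(1+\omega^2)^{-2}$. Therefore
\[
|e^{-F_n(q)}|\le e^{C(1+|q|)^3},\qquad\re q\ge0 .
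\]
The limit obeys the same bound, and so has boundary values almost everywhere. Apply Cauchy's theorem on a rectangle with one side on the imaginary axis, and dominated convergence on the other three sides. This shows that the integrals of $e^{-F_n(-i\omega)}$ over bounded intervals converge to those of $e^{-F(-i\omega)}$. Since $|e^{-F_n(-i\omega)}|\le1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:det}}

Write $\nu=\nu_\eps$. By \eqref{Qg}, $Q_\nu(1/2)=-\|\tnu'\|_2^2/16$, so $\|\tnu'\|_2$ is bounded. The functions $Q_\nu$ are then equicontinuous, and converge locally uniformly on $(0,\infty)$.

Fix $\kappa$. Since $\tnu$ decays exponentially outside $[0,N]$, we have $\int|\tnu|\le(N+2)\|\tnu\|_\infty=o(1/\eps)$. Hence
\[
b\tau^B_{\nu/b^2}-\tau^B_\nu=(b-1)N+O\Big(\eps\int|\tnu|\Big)\longrightarrow-\frac{L|\kappa|^2}2 .
\]
Lemma \ref{lem:ric}, applied to $\nu/b^2$ at the point $bq$, now gives
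\[
\log D_{\nu/b^2}(bq)-q\tau^B_\nu\longrightarrow F(q)-qL|\kappa|^2/2,\qquad q>0 .
\]
By Lemma \ref{lem:comp}, $e^{-i\omega\tau^B_\nu}/D_{\nu/b^2}(-i\omega b)$ converges weakly-$*$ to $e^{-F(-i\omega)}e^{-i\omega L|\kappa|^2/2}$.

When $(s,\by)$ ranges over a compact set, the functions $\omega^2\hat\Psi(\omega,\kappa)e^{-i\omega(s-\kappa\cdot\by)}$ form a compact subset of $L^1(d\omega)$. The $\omega$-integral in Lemma \ref{lem:rep} thus converges uniformly on that set. Dominated convergence in $\kappa$ concludes the proof.\qed

\section{The transmitted wave and proof of Theorem \ref{th:erg}(i)}\label{sec:erg}

By the theorems of Birkhoff and Fubini, the following limits hold almost surely:
\begin{align*}
&\eps\int_0^{z/\eps}V^2\to zR(0)&&\text{uniformly for }z\in[0,L],\\
&\eps\int_0^NV^2\1_{\{|V|>M\}}\to L\,\E[V^2\1_{\{|V|>M\}}]&&\text{for all }M\in\mathbb N,\\
&\eps\int_0^{N-u}V(x)V(x+u)\,dx\to LR(u)&&\text{for almost every }u>0 .
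\end{align*}
Fix such a realization, and note that $|\Theta(u)|\le C|u|$. The first limit shows that $\|\nu_\eps\|_2$ is bounded and that $\sup_x\int_x^{x+1}\nu_\eps^2\to0$. Hence $\|\tnu_\eps\|_\infty\to0$. The second gives $\|\nu_\eps-\seps V\1_{[0,N]}\|_2\to0$. By the third, the autocorrelation of $\nu_\eps$ converges boundedly and almost everywhere to $LR$. Consequently
\[
\frac1{2\pi}\int H|\hat\nu_\eps|^2d\xi\to L\int H\,d\rho
\]
whenever $H$ is the Fourier transform of an integrable function. We apply this to $h_q$ and to $(1+\xi^2)^{-2}$. With $d:=\frac L8\int(1+\xi^2)^{-2}d\rho$, we obtain $Q_{\nu_\eps}(q)\to L\Phi(q)+qd$. Since $\int\tnu_\eps=\int\nu_\eps$, we also obtain
\[
\tau^0_{\nu_\eps}-\tau^B_{\nu_\eps}=\int\Big(1+\frac{\tnu_\eps}2-\sqrt{1+\tnu_\eps}\Big)=\frac{1+o(1)}8\|\tnu_\eps\|_2^2\to d .
\]
Theorem \ref{th:det} shows that $p^0_\eps$ converges locally uniformly to $\calP[L\Phi+qd](s+d,\by)=\calP[L\Phi](s,\by)$.\qed

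\section{Proof of Theorem \ref{th:frac}}\label{sec:frac}

We verify the hypotheses of Theorem \ref{th:det} in probability. This suffices, by extraction of almost surely convergent subsequences. We drop the index $\eps$ from $G$, $\sigma$ and $\nu$, and write $\1=\1_{[0,N]}$.

\paragraph{The local averages.}
Split $G=G_1+G_2$ into the spectral bands $|\xi|\le1$ and $|\xi|>1$. The bound on $S_\eps$ gives $\E|G_1(x)-G_1(x')|^2\le C\eps|x-x'|$. By Kolmogorov's criterion, the Gaussian processes $z\mapsto G_1(z/\eps)$ are tight in $C[0,L]$. Their variance tends to $0$, so $\sup_{[0,N]}|G_1|\to0$ in probability.

The spectral density of $G_2$ is at most $C\eps$. For fixed $x$, the variable $\frac12e^{-|\cdot|}*(\1\Theta(G_2))(x)$ is therefore a $C\seps$-Lipschitz function of the underlying white noise. Its mean is $O(\sigma)$. By Gaussian concentration, it deviates from its mean by more than $\eps^{1/4}$ with probability at most $2e^{-c/\seps}$. It is also $1$-Lipschitz in $x$, and its modulus decreases away from $[0,N]$. A union bound over a grid of mesh $\eps$ shows that its supremum tends to $0$ in probability. As $\Theta$ is Lipschitz, $\|\tnu\|_\infty\to0$ in probability.

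\paragraph{The quadratic form.}
Expand $\Theta(G)=\sum_jc_jH_j(G/\sigma)$ in orthonormal Hermite polynomials, and let $W$ be the sum over $j\ge2$. We have $c_1/\sigma=\E\Theta'(G)\to1$. The bounds on $\Theta''$ and $\Theta'''$ give $\sum_{j\ge2}j^3c_j^2\le C\sigma^4$. The spectral density of $W$ is $\sum_{j\ge2}c_j^2\pi_\eps^{*j}$, where $\pi_\eps=\eps S_\eps/\sigma^2$ is a probability density. If $j$ numbers add up to $\xi$, one of them has modulus at least $|\xi|/j$. Therefore
\[
\pi_\eps^{*j}(\xi)\le j\sup_{|\xi'|\ge|\xi|/j}\pi_\eps(\xi')\le Cj^3\eps\sigma^{-2}(1+\xi^{-2}).
\]
The spectral density of $W$ is thus at most $C\eps\sigma^2(1+\xi^{-2})$, and $\E\|\1\tilde W'\|_2^2\le C\sigma^2$.

At a point $x$, the difference between $\tnu'$ and $\1\,\widetilde{\Theta(G)}{}'$ has $L^2(\Pro)$ norm at most $C\sigma e^{-\operatorname{dist}(x,\{0,N\})}$. It follows that
\[
\E\|\tnu'-\1\tilde G'\|_2^2\to0 .
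\]
The Gaussian process $\tilde G'$ has spectral density $\eps S_\eps\xi^2(1+\xi^2)^{-2}\le C\eps(1+\xi^2)^{-1}$. Its covariance $c_\eps$ satisfies $\|c_\eps\|_2\le C\eps$. For $u\ge0$, the variance of $\int_0^{N-u}\tilde G'(x)\tilde G'(x+u)dx$ is at most $2N\|c_\eps\|_2^2=O(\eps)$. Its mean is bounded uniformly in $u$ and tends to $L\int e^{i\xi u}S\xi^2(1+\xi^2)^{-2}d\xi$. By \eqref{Qg}, $Q_\nu(q)\to L\Phi_S(q)$ in probability.

\paragraph{Power laws.}
For $S=S_0|\xi|^{\lambda-2}$ and $q>0$,
\[
\frac d{dq}\frac{\Phi_S(q)}q=-q\int\frac{S_0|\xi|^\lambda\,d\xi}{(4q^2+\xi^2)^2}=-S_0(2q)^{\lambda-2}\int_0^\infty\frac{u^\lambda\,du}{(1+u^2)^2}.
\]
The last integral equals $\pi(1-\lambda)/(4\cos(\pi\lambda/2))$ for $\lambda\ne1$, and $1/2$ for $\lambda=1$. Integrating in $q$ gives \eqref{stable}.\qed

\section{Proof of Theorem \ref{th:erg}(ii)}\label{sec:echo}

We now work at real frequencies, $q=-i\omega$. Set $X=(A,B):=(\alpha e^{-q\tau},\beta e^{q\tau})$. By \eqref{modes} and \eqref{cons},
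\begin{equation}\label{AB}
A'=\nu\zeta B,\qquad B'=\nu\bar\zeta A,\qquad\zeta:=-\frac{i\omega}2e^{2i\omega\tau},\qquad|A|^2-|B|^2=1 .
\end{equation}
The plan is to approximate $V$ in $L^2$ by a process that cannot be predicted beyond a finite distance. We first control the error made in this approximation.

\subsection{An estimate averaged over frequencies}

For $h\in L^2(0,N)$, let $Y_h(x,\omega):=\int_0^xh\,(\zeta B,\bar\zeta A)\,dx'$.

\begin{lemma}\label{lem:bessel}
Let $N\ge1$, $\|\nu\|_2\le M$, and $J:=\{\omega:|\omega|\le M,\ |A(N,\omega)|\le M\}$. There is a constant $C$, depending only on $M$ and $\theta$, such that
\[
\int_J\Big[|Y_h(N,\omega)|^2+\Big(\frac1N\int_0^N|Y_h(x,\omega)|^6dx\Big)^{1/3}\Big]d\omega\le C\|h\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let the indices $1,2$ refer to two frequencies, and let $j\in\{-1,0,1\}$. From \eqref{modes},
\begin{multline*}
\frac d{dx}\Big[e^{j(q_1-q_2)\tau}(\alpha_1\bar\alpha_2-\beta_1\bar\beta_2)\Big]\\
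=(q_1-q_2)e^{j(q_1-q_2)\tau}\Big[(1+j)\tau'\alpha_1\bar\alpha_2+(1-j)\tau'\beta_1\bar\beta_2+\frac\nu2(\alpha_1\bar\beta_2+\beta_1\bar\alpha_2)\Big].
\end{multline*}
For $g\in L^2(J)$, put $\mathsf a_j=\int ge^{jq\tau}\alpha\,d\omega$ and $\mathsf b_j=\int ge^{jq\tau}\beta\,d\omega$. Multiply the identity by $g(\omega_1)\overline{g(\omega_2)}/(q_1-q_2)$. Integrate over $x\in[0,N]$ and over $|\omega_1-\omega_2|>\eta$, and let $\eta\to0$. On $J$ we have $|\alpha|,|\beta|\le M$ at $x=N$, and the truncated Hilbert transforms are uniformly bounded on $L^2$. Hence
\begin{equation}\label{CD}
\int_0^N\Big[(1+j)\tau'|\mathsf a_j|^2+(1-j)\tau'|\mathsf b_j|^2+\nu\re(\mathsf a_j\bar{\mathsf b}_j)\Big]dx\le C\|g\|_2^2 .
\end{equation}

Take $j=0$. Since $\tau'-|\nu|/2\ge1-\theta$, we get $\|\mathsf a_0\|_2+\|\mathsf b_0\|_2\le C\|g\|_2$. Applied to $qg$, this also bounds $\|\mathsf a_0'\|_2$, by \eqref{modes}. So $\|\mathsf a_0\|_\infty\le C\|g\|_2$, and by duality $\sup_x\int_J|\alpha(x,\omega)|^2d\omega\le C$. As $|\beta|\le|\alpha|$, all the functions $\mathsf a_j,\mathsf b_j$ are bounded pointwise by $C\|g\|_2$.

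Now take $j=\pm1$ in \eqref{CD}. Using $2\tau'\ge1$ and $\|\nu\|_2\le M$, we obtain $\|\mathsf a_1\|_2+\|\mathsf b_{-1}\|_2\le C\|g\|_2$. Since $(\zeta B,\bar\zeta A)=\frac q2(e^{-q\tau}\beta,-e^{q\tau}\alpha)$, duality gives
\[
\int_J|Y_h(x',\omega)-Y_h(x,\omega)|^2d\omega\le C\int_x^{x'}h^2,\qquad0\le x\le x'\le N .
\]
This bounds the first term in the lemma. Moreover, $\iint_{0<z<t<z'<1}|z-z'|^{-5/3}dz\,dz'$ is bounded uniformly in $t$. So the squared $H^{1/3}(0,1)$ norm of $z\mapsto Y_h(Nz,\omega)$, integrated over $J$, is at most $C\|h\|_2^2$. The embedding $H^{1/3}(0,1)\subset L^6(0,1)$ bounds the second term.
\end{proof}

\subsection{Identification of the limit}

Let $V$ be regular. In the rest of this section $\nu=b^{-2}\nu_\eps$ for a fixed $\kappa$, so that
\begin{equation}\label{L2}
\E\|\nu-\seps V\|^2_{L^2(0,N)}\to0 .
\end{equation}
Given $\omega_1,\dots,\omega_n$, we write $X=(X_1,\dots,X_n)\in\R^{4n}$ for the corresponding solutions of \eqref{AB}, and $T_j=1/A_j$. We use indices $\iota\in\{\pm1,\dots,\pm n\}$ with $\omega_{-j}=-\omega_j$. Let $\zeta_\iota$ be the value of $\zeta$ at $\omega_\iota$, and $\Phi_\iota=\Phi(-i\omega_\iota)$. Define
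\[
\calV_j:=B_j\partial_{A_j}+\bar A_j\partial_{\bar B_j},\qquad\calV_{-j}:=\overline{\calV_j},\qquad\calL:=\sum_\iota\Phi_\iota\calV_{-\iota}\calV_\iota .
\]
These vector fields are tangent to the hyperboloids $|A_j|^2-|B_j|^2=1$. We have $\calV_\iota f=df(X)[M_\iota X]$ for complex matrices $M_\iota$ acting on the block $|\iota|$ only, and \eqref{AB} reads $X'=\nu\sum_\iota\zeta_\iota M_\iota X$.

\begin{proposition}\label{prop:gen}
Let $\fm$ be a compactly supported probability measure on $\R^n$, under which each $\omega_j$ has a density and $\omega_j\pm\omega_k$ has no atom for $j\ne k$. Let $f$ be a polynomial in the $T_j$ and $\bar T_j$. Then, for each $z\in[0,L]$,
\[
e_\eps(z):=\E f(X(z/\eps))-f(X(0))-\int_0^z\E\,\calL f(X(z'/\eps))\,dz'
\]
tends to $0$ in $\fm$-measure.
\end{proposition}

\begin{proof}
Since $L$ is arbitrary, we take $z=L$. Extend $f$ to $\R^{4n}$ by setting $T_j=2\bar A_j/(1+|X_j|^2)$, which equals $1/A_j$ on the hyperboloid. A derivative of $f$ of order $k_j$ in each block $j$ is then bounded by $C\prod_j(1+|X_j|)^{-k_j}$.

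\emph{Step 1: approximation of the medium.} Let $\eta\in(0,1)$. Truncate $V(0)$, and subtract from the result its conditional expectation given $\calF_{-K}$. By regularity, for suitable truncation level and $K$, this produces a bounded, adapted, stationary process $U$ with
\[
\E[U(x+K)\mid\calF_x]=0,\qquad\E|U(0)-V(0)|^2\le\eta^2 .
\]
Set $h=\nu-\seps U$, $Y=(Y_h(\cdot,\omega_j))_j$ and $Z=X-Y$. Then $Z'=\seps U\sum_\iota\zeta_\iota M_\iota X$. Introduce the stopping time and the event
\[
\varsigma:=N\wedge\inf\Big\{x:\eps\int_0^x|Y|^6\ge\eta^3\Big\},\qquad\mathcal B:=\{\varsigma<N\}\cup\{|Y(N)|^2>\eta\}.
\]
By \eqref{logbound} and \eqref{L2}, outside a set of small $\fm\otimes\Pro$-measure we have $\|\nu\|_2\le M$ and $\omega_j\in J$ for all $j$. This holds for large $M$, uniformly in small $\eps$. Also $\limsup_\eps\E\|h\|_2^2\le L\eta^2$. Lemma \ref{lem:bessel}, Markov's inequality and the absolute continuity of the marginals of $\fm$ give
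\begin{equation}\label{bad}
\lim_{\eta\to0}\limsup_{\eps\to0}\,(\fm\otimes\Pro)(\mathcal B)=0 .
\end{equation}

\emph{Step 2: the corrector.} Here $U$ and the frequencies are fixed, and constants may depend on them. The flow has countably many eigenfrequencies. So, for $\fm$-almost all frequencies, none of the numbers $2\omega_\iota$ and $2(\omega_\iota+\omega_{\iota'})$, $\iota'\ne-\iota$, is one of them. Put
\[
G_\iota=df(Z)[M_\iota X],\quad G^1_{\iota\iota'}=df(Z)[M_\iota M_{\iota'}X],\quad G^2_{\iota\iota'}=d^2f(Z)[M_\iota X,M_{\iota'}X].
\]
Let $\langle Y\rangle=1+|Y|$. Since $X=Z+Y$, the functions $G_\iota$ and $G^1_{\iota\iota'}$ are $O(\langle Y\rangle)$, and $G^2_{\iota\iota'}$ is $O(\langle Y\rangle^2)$. Differentiation in $x$ multiplies these bounds by $C(|\nu|+\seps)\langle Y\rangle$. The definition of $\varsigma$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{apriori}
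\eps\int_0^\varsigma\langle Y\rangle^6\le C,\qquad\E\int_0^\varsigma(|\nu|+\seps)\langle Y\rangle^3\le C\eps^{-1/2}.
\end{equation}
Define $U_\iota(x)=\int_0^KU(x+u)e^{2i\omega_\iota u}du$ and $I_\iota=e^{-2i\omega_\iota x}\zeta_\iota G_\iota$. We have $f(Z)'=\seps\sum_\iota Ue^{2i\omega_\iota x}I_\iota$ and
\[
U(x)e^{2i\omega_\iota x}=U(x+K)e^{2i\omega_\iota(x+K)}-(e^{2i\omega_\iota x}U_\iota)' .
\]
The first term on the right contributes nothing to $\E f(Z(\varsigma))$, because $I_\iota(x)\1_{\{x<\varsigma\}}$ is $\calF_x$-measurable. We integrate the second by parts. By \eqref{apriori}, $\E|I_\iota(\varsigma)|^2\le C+2\E\int_0^\varsigma|I_\iota I_\iota'|=O(\eps^{-1/2})$, so the boundary terms are $O(\eps^{1/4})$. Next,
\[
e^{2i\omega_\iota x}I_\iota'=i\omega_\iota\nu\zeta_\iota G_\iota+\sum_{\iota'}\zeta_\iota\zeta_{\iota'}\big(\nu G^1_{\iota\iota'}+\seps UG^2_{\iota\iota'}\big).
\]
By \eqref{L2} and \eqref{apriori}, we may replace $\nu$ by $\seps V$ here. Thus
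\begin{multline}\label{expand}
\E f(Z(\varsigma))-f(X(0))\\=\eps\,\E\int_0^\varsigma\sum_\iota U_\iota\Big[i\omega_\iota V\zeta_\iota G_\iota+\sum_{\iota'}\zeta_\iota\zeta_{\iota'}\big(VG^1_{\iota\iota'}+UG^2_{\iota\iota'}\big)\Big]dx+o(1).
\end{multline}

\emph{Step 3: averaging.} Each term in \eqref{expand} has the form $\eps\E\int_0^\varsigma We^{i\xi x}\Lambda\,dx$. Here $W$ is stationary and square integrable, $\xi$ is $2\omega_\iota$ or $2(\omega_\iota+\omega_{\iota'})$, and $\Lambda$ is a constant multiple of $e^{i\xi(\tau-x)}$ times one of the functions $G$. By \eqref{apriori},
\[
\eps\int_0^\varsigma|\Lambda|^2\le C,\qquad\eps\,\E\int_0^\varsigma|\Lambda'|\le C\seps .
\]
Let $W_0=\E W$ if $\xi=0$, and $W_0=0$ otherwise. By the mean ergodic theorem, $W=W_0+W_1'+i\xi W_1+W_2$ for stationary processes $W_1$ and $W_2$, with $W_1$ bounded and $\E|W_2|^2$ as small as we wish. After an integration by parts, $W_1$ contributes $O(\seps)$. The contribution of $W_2$ is at most $C(\E|W_2|^2)^{1/2}$. Hence only the terms with $\iota'=-\iota$ survive:
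\begin{equation}\label{averaged}
\E f(Z(\varsigma))-f(X(0))=\eps\,\E\int_0^\varsigma\sum_\iota\big(\Phi^V_\iota G^1_{\iota,-\iota}+\Phi^U_\iota G^2_{\iota,-\iota}\big)dx+o(1),
\end{equation}
where $\Phi^V_\iota=\frac{\omega_\iota^2}4\int_0^\infty\E[U(u)V(0)]e^{2i\omega_\iota u}du$, and $\Phi^U_\iota$ is defined likewise with $U(0)$ in place of $V(0)$. Both integrands vanish for $u>K$.

\emph{Step 4: removal of the approximation.} Constants are now independent of $U$. Up to a fixed multiple of $\omega_\iota^2$, the numbers $\Phi^V_\iota$, $\Phi^U_\iota$ and $\Phi_\iota$ are boundary values of Cauchy transforms of spectral measures. These measures are within $C\eta$ of $\rho$ in total variation. By Kolmogorov's inequality \cite{cmr}, the boundary value of the Cauchy transform of a complex measure $\mu$ exceeds $t$ in modulus on a set of length at most $C\|\mu\|/t$. So $\Phi^V_\iota$ and $\Phi^U_\iota$ tend to $\Phi_\iota$ in $\fm$-measure as $\eta\to0$.

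Replacing $Z$ by $X$ in $G^1$ or $G^2$ changes it by at most $C(|Y|+|Y|^2)$, and $\eps\int_0^\varsigma(|Y|+|Y|^2)\le C\sqrt\eta$. After this replacement both functions are bounded, and $G^1_{\iota,-\iota}+G^2_{\iota,-\iota}=\calV_{-\iota}\calV_\iota f(X)$. Finally, $f$ is bounded and Lipschitz. It follows from \eqref{averaged} that
\[
|e_\eps(L)|\le C\Big(1+\sum_\iota|\Phi_\iota|\Big)\big(\sqrt\eta+\Pro(\mathcal B)\big)+C\sum_\iota\big(|\Phi^V_\iota-\Phi_\iota|+|\Phi^U_\iota-\Phi_\iota|\big)+o(1).
\]
Let $\eps\to0$ and then $\eta\to0$, using \eqref{bad}.
\end{proof}

\subsection{Uniformity in time}

\begin{lemma}\label{lem:unif}
Let $T_\eps(\omega):=1/A(N,\omega)$ and $T_0(\omega):=e^{-L\Phi(-i\omega)}$. For every $\phi\in L^1(\R)$,
\[
\sup_{s\in\R}\Big|\int(T_\eps-T_0)\phi\,e^{-i\omega s}d\omega\Big|\to0\quad\text{in probability}.
\]
Moreover, $\E T_\eps=T_0+o(1)$ and $\E|1-T_\eps|^2\le5L^2|\Phi(-i\omega)|^2+o(1)$, where the errors tend to $0$ locally in measure in $\omega$.
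\end{lemma}

\begin{proof}
Direct computation gives
\[
\calL T_j=-\Phi_jT_j,\qquad\calL\bar T_j=-\bar\Phi_j\bar T_j,\qquad\calL|T_j|^2=-2\re\Phi_j\,|T_j|^4 .
\]
The operator $\calL$ is a sum over the blocks. Hence any product of factors $T_j$ or $\bar T_j$ with distinct indices is an eigenfunction. Since $|e_\eps|\le C(1+\sum|\Phi_\iota|)$, Proposition \ref{prop:gen} also gives $\int_0^L|e_\eps|\,dz\to0$ in measure. By Gronwall's lemma, the mean of such a product converges in $\fm$-measure to the corresponding product of factors $T_0$ and $\bar T_0$.

By density we may take $\phi$ bounded with compact support. Let $d=(T_\eps-T_0)\phi$ and $\Delta(s)=\int d(\omega)e^{-i\omega s}d\omega$. Then
\[
\E\int|\Delta|^4ds=2\pi\int\E\big[d(\omega_1)d(\omega_2)\bar d(\omega_3)\bar d(\omega_1+\omega_2-\omega_3)\big]d\omega_1d\omega_2d\omega_3 .
\]
Take for $\fm$ the normalized surface measure on a large bounded part of the hyperplane $\omega_1+\omega_2=\omega_3+\omega_4$. The integrand is bounded and tends to $0$ in measure, so $\E\|\Delta\|_4^4\to0$. As $\Delta$ is uniformly Lipschitz, $\|\Delta\|_\infty\to0$ in probability.

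Finally, let $\gamma=\re\Phi(-i\omega)\ge0$. At depth $z$ we have $\E|T|^4\ge|\E T|^4\ge1-4\gamma z+o(1)$. Proposition \ref{prop:gen} then gives $\E|T_\eps|^2\le1-2\gamma L+4\gamma^2L^2+o(1)$. Together with $2\re T_0\ge2-2\gamma L-L^2|\Phi|^2$, this proves the last claim.
\end{proof}

We can now prove Theorem \ref{th:erg}(ii). For fixed $\kappa$,
\begin{equation}\label{oblique}
\frac{e^{-i\omega\tau^0_{\nu_\eps}}}{D_\nu(-i\omega b)}=T_\eps(b\omega)\,e^{i\omega(b\tau^0_\nu-\tau^0_{\nu_\eps})},\qquad b\tau^0_\nu-\tau^0_{\nu_\eps}=-\frac{L|\kappa|^2}2+O\Big(\eps+\eps\int|\nu_\eps|\Big).
\end{equation}
The last error tends to $0$ in probability. Dilations act continuously on $L^1$, so Lemma \ref{lem:unif} remains true with $T_\eps(b\omega)$ in place of $T_\eps(\omega)$. Apply it with $\phi=\omega^2\hat\Psi(\cdot,\kappa)$. The $\omega$-integral in Lemma \ref{lem:rep} converges in probability, uniformly in $s-\kappa\cdot\by\in\R$. The error is at most $2\|\phi\|_1$, which is integrable in $\kappa$. Hence $\E\sup|p^0_\eps-\calP[L\Phi]|\to0$.\qed

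\section*{Conclusion}

In the weak-coupling regime, stabilization of the front in a layered medium requires only ergodicity and a finite variance. The absence of late echoes is a separate property, which holds for regular media and can fail otherwise. Every attenuation exponent in $(0,2]$ arises directly from the wave equation. The proofs use the layered structure throughout, and do not cover fluctuations that depend on the transverse variables.

\appendix

\section{Proof of Proposition \ref{prop:echo}}\label{app}

For $R(x)=(1-|x|)_+$ we have $|\Phi(-i\omega)|\le\omega^2/8$ and $\gamma(\omega):=\re\Phi(-i\omega)=\sin^2(\omega)/8$. Since $\Psi\ne0$, we can choose $(s_0,\by_0)$ such that
\[
c_*:=\frac1{2(2\pi)^3}\int\gamma(\omega)\hat\Psi(\omega,\kappa)e^{-i\omega(s_0-\kappa\cdot\by_0)}\omega^2d\omega\,d\kappa\ne0 .
\]

\paragraph{A repeated layer produces an echo.}
Let $V^\circ$ be a regular ergodic process with values $\pm1$ and covariance $R$. Fix $\ell>0$ and set $P=N/2$. Consider a medium with values $\pm1$ that coincides with $V^\circ$ on $[0,P-\ell]$, and whose second half is a copy of its first half. Let
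\[
\mathcal E_\eps:=p^0_\eps(s_0+s_\eps,\by_0),\qquad s_\eps:=2P+\int_0^P\nu_\eps\ge P .
\]
Fix $\kappa$, and solve \eqref{AB} for $\nu_\eps/b^2$ at the frequency $b\omega$. Let $(A,B)$ be the solution at $x=P$, and let $T=1/A$ and $\varpi=e^{2ib\omega\tau(P)}$. On the second half, $\zeta$ is multiplied by $\varpi$. The first component at $x=N$ is therefore $A^2+\varpi|B|^2$. Its inverse $T_2$ satisfies
\[
T_2=T^2-\varpi(1-|T|^2)(T/\bar T)\,T_2 .
\]
With $d=|1-T|$ we have $1-|T|^2=2\re(1-T)-d^2\le2d$. Hence $|T_2-1|\le4d$, and also $|T/\bar T-1|\le4d$. It follows that
\begin{equation}\label{echoid}
\big|\bar\varpi T_2-\bar\varpi(2T-1)+2\re(1-T)\big|\le18\,|1-T|^2 .
\end{equation}
By Lemma \ref{lem:rep}, and by \eqref{oblique} applied to the slab and to its first half,
\[
\mathcal E_\eps=\frac1{2(2\pi)^3}\int_{\eps|\kappa|^2\le\theta_0}\bar\varpi T_2\,e^{-i\omega L|\kappa|^2}\hat\Psi\,e^{-i\omega(s_0-\kappa\cdot\by_0)}\omega^2d\omega\,d\kappa+o(1).
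\]
By \eqref{AB}, $|(1/A)'|\le C|\omega|\seps$. So the last $\ell$ units of the first half change $T$ by $O(|\omega|\ell\seps)$, and Lemma \ref{lem:unif} applies to $T$, with $L/2$ in place of $L$. By this lemma and the Riemann--Lebesgue lemma, the term $\bar\varpi(2T-1)$ in \eqref{echoid} does not contribute in the limit. The lemma also gives
\[
2\E\re(1-T)=L\gamma+O(L^2\omega^4)+o(1),\qquad\E|1-T|^2=O(L^2\omega^4)+o(1).
\]
Thus $\limsup_\eps|\E\mathcal E_\eps+Lc_*|=o(L)$ as $L\to0$, where the bound $o(L)$ depends only on $\Psi$. Fix $L$ so small that it is less than $L|c_*|/2$. The variable $\mathcal E_\eps$ is bounded by a constant depending only on $\Psi$. So there is $c>0$, independent of $V^\circ$ and $\ell$, such that
\begin{equation}\label{echoprob}
\Pro\big(|\mathcal E_\eps|\ge L|c_*|/4\big)\ge c\qquad\text{for all small enough }\eps .
\end{equation}

\paragraph{Construction of the medium.}
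We define random words $W_k$ of length $\ell_k$, viewed as step functions. The word $W_0$ is a uniform random sign on an interval of length $\ell_0=1$. Given the law of $W_k$, let $\mathsf B$ be the concatenation of $n_k$ independent copies of it, of length $P_k=n_k\ell_k$. Set
\[
W_{k+1}=(\mathsf B,\,\epsilon_1\mathsf B,\,\epsilon_2\mathsf B),
\]
where $\epsilon_1,\epsilon_2$ are new independent uniform signs. Each $W_k$ has a symmetric law and pairwise uncorrelated letters.

Let $V_k$ be the two-sided concatenation of independent copies of $W_k$, with a uniformly distributed origin. It is ergodic and regular, with covariance $R$. We choose $n_k\ge k+1$ so large that \eqref{echoprob} holds for $V^\circ=V_k$, $\ell=\ell_k$ and $\eps=\eps_k:=L/(2P_k)$.

Mark an independent uniform point in $W_{k+1}$. The subword of length $\ell_k$ that contains it, together with the mark, has the law of $W_k$ with an independent uniform mark. Kolmogorov's extension theorem thus yields nested marked words. Place the mark at the origin. The words then exhaust $\R$ almost surely and define a process $V$. It is stationary, since a shift by $x$ changes the law on a bounded window by $O(1/\ell_k)$ in total variation, for every $k$. It is centered, with covariance $R$.

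To see that $V$ is ergodic, let $\phi$ be a bounded function of $V|_{[0,H]}$, and average its shifts over the word $W_{k+1}$ containing the origin. Up to $O(H/\ell_k)$, the result is the mean of three averages of $n_k$ independent, identically distributed variables. Their common expectation is $\E\phi+O(H/\ell_k)$. These averages therefore converge to $\E\phi$ in $L^1$. By Birkhoff's theorem, the conditional expectation of $\phi$ given the invariant $\sigma$-field is constant.

With probability $1/12$, the origin lies in the first third of $W_{k+1}$ and $\epsilon_1=\epsilon_2=1$. Conditionally on this event, $V|_{[0,2P_k]}$ consists of two identical halves, and $V|_{[0,P_k-\ell_k]}$ has the law of $V_k|_{[0,P_k-\ell_k]}$. By \eqref{echoprob},
\[
\Pro\Big(\sup_{s\ge s_0+P_k}|p^0_{\eps_k}(s,\by_0)|\ge L|c_*|/4\Big)\ge c/12\qquad\text{for all }k .
\]
Since $\calP[L\Phi](s,\by_0)\to0$ as $s\to\infty$, the proposition follows.\qed

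\begin{thebibliography}{99}
\bibitem{backus} G.~E. Backus, Long-wave elastic anisotropy produced by horizontal layering, \emph{J. Geophys. Res.} 67 (1962).
\bibitem{bb} L. Berlyand and R. Burridge, The accuracy of the O'Doherty--Anstey approximation for wave propagation in highly disordered stratified media, \emph{Wave Motion} 21 (1995).
\bibitem{bd1} R. Bessonov and S. Denisov, A spectral Szeg\H o theorem on the real line, arXiv:1711.05671.
\bibitem{bd2} R. Bessonov and S. Denisov, Szeg\H o condition, scattering, and vibration properties of Krein strings, arXiv:2203.07132.
\bibitem{bpw} R. Burridge, G. Papanicolaou and B. White, One-dimensional wave propagation in a highly discontinuous medium, \emph{Wave Motion} 10 (1988).
\bibitem{cmr} J. Cima, A. Matheson and W. Ross, \emph{The Cauchy Transform}, American Mathematical Society, 2006.
\bibitem{cf} J.-F. Clouet and J.-P. Fouque, Spreading of a pulse travelling in random media, \emph{Ann. Appl. Probab.} 4 (1994).
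\bibitem{fgps} J.-P. Fouque, J. Garnier, G. Papanicolaou and K. S\o lna, \emph{Wave Propagation and Time Reversal in Randomly Layered Media}, Springer, 2007.
\bibitem{gs1} J. Garnier and K. S\o lna, Pulse propagation in random media with long-range correlation, \emph{Multiscale Model. Simul.} 7 (2009).
\bibitem{gs2} J. Garnier and K. S\o lna, Effective fractional acoustic wave equations in one-dimensional random multiscale media, \emph{J. Acoust. Soc. Am.} 127 (2010).
\bibitem{gomez} C. Gomez, An effective fractional paraxial wave equation for wave-fronts in randomly layered media with long-range correlations, arXiv:2207.06163.
\bibitem{kvz} R. Killip, M. Vi\c san and X. Zhang, Low regularity conservation laws for integrable PDE, \emph{Geom. Funct. Anal.} 28 (2018).
\bibitem{kushner} H.~J. Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes}, MIT Press, 1984.
\bibitem{ms} R. Marty and K. S\o lna, A general framework for waves in random media with long-range correlations, \emph{Ann. Appl. Probab.} 21 (2011), 115--139.
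\bibitem{oda} R.~F. O'Doherty and N.~A. Anstey, Reflections on amplitudes, \emph{Geophys. Prospect.} 19 (1971), 430--458.
\bibitem{pw} M. Peligrad and W.~B. Wu, Central limit theorem for Fourier transforms of stationary processes, \emph{Ann. Probab.} 38 (2010), 2009--2022.
\end{thebibliography}

\end{document}
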